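\documentclass{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\g{\mathfrak{g}}
\def\cF{\mathcal{F}}
\def\cJ{\mathcal{J}}
\def\cI{\mathcal{I}}

\begin{document}

\title{Anti-de Sitter Symmetry and the Entropy of\\ Distorted Black Holes in Supergravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The conformal structure of nonextreme black holes in four dimensions requires neither an explicit solution nor an empty exterior. In $N=8$ supergravity, and in the other symmetric space theories, a stationary axisymmetric black hole with arbitrary surrounding matter has a regular inner horizon precisely when $J^2+\Delta\neq0$, where $\Delta$ is the quartic invariant of the charges. The horizon areas then obey $A_+A_-=64\pi^2|J^2+\Delta|$. As a consequence, axisymmetric probes see $SL(2,\mathbb R)_L\times SL(2,\mathbb R)_R$ at low frequency, and the Cardy formula gives the exact area entropy. The bound $A\geq8\pi|J^2+\Delta|^{1/2}$ for stable marginally trapped surfaces is also proved.
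\end{abstract}

\section{Introduction}

The entropy of a nonextreme black hole resembles that of a two dimensional conformal field theory (CFT). Larsen~\cite{larsen}, building on~\cite{early}, made this quantitative for the four-charge solutions. Their low frequency wave equation is that of ${\rm BTZ}\times S^2$, its poles define two temperatures, and a level matching rule then fixes the entropy. The idea has been developed as hidden conformal symmetry~\cite{cms,monodromy} and subtracted geometry~\cite{subtracted}, and it now covers the most general isolated black hole of $N=8$ supergravity~\cite{cc1,cc2,spin}. In these works the crucial identity, which expresses the product of the horizon areas through quantized charges~\cite{cgp}, is read off from an explicit solution. For black holes distorted by arbitrary surrounding matter it was proved by Ansorg and Hennig in Einstein--Maxwell theory~\cite{ah}. Chow and Comp\`ere conjectured that their result, and the related area inequality, extend to the STU model and to $N=8$ supergravity (sec.~6.4 of~\cite{cc2}; see also~\cite{page}).

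This paper proves both conjectures, for all symmetric space theories at once. It thereby extends the entropy computation of~\cite{larsen} from a family with finitely many parameters to black holes of arbitrary axisymmetric shape, with arbitrary electric and magnetic charges. The results are statements about classical supergravity. The existence of a CFT that explains them remains a hypothesis.

\section{The Black Hole Background}

Consider gravity coupled to abelian vectors and neutral scalars $v$, with no potential and with Newton's constant set to one. The field strengths and their duals form a closed two-form $\cF$ with $*\cF=I_v\cF$, where $I_v$ is a complex structure that preserves a positive product $(\,,)_v$. The Einstein equations are:
\be
R_{ab}=\tfrac12(\partial_av,\partial_bv)+\tfrac14(\cF_{ac},\cF_b{}^c)_v~.
\label{einstein}
\ee
We take any of the theories of Breitenlohner, Maison and Gibbons~\cite{bmg}, whose reduction on a spacelike Killing vector is a sigma model on a symmetric space $G/K$, with $G$ simple. Examples are Einstein--Maxwell theory, Kaluza--Klein theory, the STU model, and $N=4$ and $N=8$ supergravity.

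The following structure is standard~\cite{bmg}. The Lie algebra contains the Ehlers generators, with $[H,E]=2E$, $[H,F]=-2F$, $[E,F]=H$. It is graded by $H$ as $\g_{-2}\oplus\cdots\oplus\g_2$. Here $\g_2=\mathbb RE$, $\g_{-2}=\mathbb RF$, and $\g_1$ is the space of charges. The space $\g_0$ is spanned by $H$ and the duality algebra, which commutes with $E,F,H$. The invariant form is normalized by $B(E,F)=1$.

We work in the adjoint representation, with the positive product $(a,b)=B(a^T,b)$, where $H^T=H$ and $E^T=F$. The action of a group element on $\g$ is written $n\cdot a$. The matrix $z^H$ multiplies $\g_j$ by $z^j$, and $\Sigma=(-1)^H$. The points of $G/K$ are the positive symmetric automorphisms of $\g$, with global analytic coordinates:
\be
P=n\,X^Hv\,n^T~,\qquad n=\exp(\zeta+\chi E)~,\qquad\zeta\in\g_1~.
\ee
For reduction on $\eta=\partial_\phi$ one has $X=|\eta|^2$ and $d\zeta=i_\eta\cF$, and $\chi$ is the twist potential. With $\varpi$ the coefficient of $E$ in $n^{-1}dn$, the metric on $G/K$ is:
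\be
|dP|^2=\frac{dX^2+\varpi^2}{X^2}+\frac{|d\zeta|_v^2}{X}+|dv|^2~.
\label{target}
\ee

A stationary axisymmetric black hole with a nondegenerate horizon at $x=1$ is written in the Weyl--Papapetrou form:
\be
ds^2=X(d\phi-\Omega dt)^2-\mu^2e^{-\sigma}(x^2-1)dt^2
+e^{2k-\sigma}\Big(\frac{dx^2}{x^2-1}+\frac{dy^2}{1-y^2}\Big)~,
\label{metric}
\ee
where $X=e^\sigma(1-y^2)$ and $\mu>0$ is the nonextremality parameter. As in~\cite{ah}, we assume that the source-free equations hold in a neighborhood of the horizon, and that $\sigma,k,\Omega,\zeta,v$ are analytic there in $(x,y)$. Regularity means that $\Omega=\Omega_+$ and $e^k=h_+$ are constant on $x=1$, while $k=\sigma$ and $\zeta$ is constant on each axis $y=\pm1$. The area and surface gravity are $A_+=4\pi h_+$ and $\kappa_+=\mu/h_+$. {\it Nothing is assumed outside this neighborhood}. The hole may be surrounded by discs or external fields, which can distort its horizon by a free function~\cite{gh}.

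With $\cJ=dP\,P^{-1}$, the field equations become:
\begin{align}
&\partial_x[(1-x^2)\cJ_x]=\partial_y[(1-y^2)\cJ_y]~,\label{sigma}\\
&\Omega_x=\mu(1-y^2)\varpi_y/X^2~,\qquad\Omega_y=\mu(1-x^2)\varpi_x/X^2~,\label{omega}\\
&4(x^2-y^2)k_x=(1-y^2)\big\{xq+(x^2-1)[x|P_x|^2-2y\langle P_x,P_y\rangle]\big\}~,\label{kx}\\
&4(x^2-y^2)k_y=(x^2-1)\big\{yq+y(x^2-1)|P_x|^2+2x(1-y^2)\langle P_x,P_y\rangle\big\}~,\label{ky}
\end{align}
where $q=4/(1-y^2)-(1-y^2)|P_y|^2$. For a suitable orientation the gauge fields are:
\be
\cF=(d\phi-\Omega dt)\wedge d\zeta+\mu e^{-\sigma}dt\wedge I_v\Big(\zeta_ydx+\frac{1-x^2}{1-y^2}\zeta_xdy\Big)~.
\label{gauge}
\ee

Let $r^2=1\mp y$ near the north or south axis. Eq.~\ref{omega} gives $\varpi_y=O(r^2)$ and $\varpi_x=O(r^4)$. Hence $n$ takes constant values $n_N,n_S$ on the two axes, and near either of them:
\be
n=n_{N,S}\exp(r^2a+r^4bE)~,
\label{axis1}
\ee
with $a\in\g_1$, $b$, $\sigma$ and $v$ analytic in $(x,y)$. We call such a $P$ {\it axis regular}. An equivalent condition is:
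\be
P=n_{N,S}\,r^H\hat P(r)\,r^Hn_{N,S}^T~,\qquad\hat P(-r)=\Sigma\hat P(r)\Sigma~,\qquad[\hat P(0),H]=0~,
\label{axis2}
\ee
with $\hat P\in G/K$ analytic. Indeed, the parity condition says that the $\zeta$ coordinate of $\hat P$ is odd and the others are even, and the last condition says that its $\chi$ coordinate vanishes at $r=0$.

The constants in the potentials are fixed by $n_N=1$. Then:
\be
n_S=\exp(\Gamma+8JE)~.
\ee
Here $2\pi\Gamma$ is the flux of $\cF$ through the horizon, and $J$ is the Komar angular momentum together with the gauge field term that makes it conserved. Define $F_S=n_S\cdot F=e^{{\rm ad}\Gamma}(F+8JH-64J^2E)$. Since ${\rm ad}_\Gamma^2H=0$, we have:
\be
B(H,F_S)=16J~,\qquad B(F,F_S)=-64D~,\qquad D\equiv J^2+\Delta~,
\label{D}
\ee
where $\Delta=-B(F,{\rm ad}_\Gamma^4F)/1536$. This is the quartic duality invariant of the charges. It equals $Q_{\rm RN}^4/4$ for a Reissner--Nordstr\"om charge, as in~\cite{cc1}. Up to conventions, $D$ is the quartic distance of G\"unaydin, Koepsell and Nicolai~\cite{gkn} between the two axes.

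\section{The Inner Horizon}

The wave equation is controlled by both horizons, so we must first find the inner one. Write $M(y)=P(1,y)$ for the data on the event horizon. The main result is the following.

{\it If $D\neq0$, the solution extends analytically to $-1\leq x\leq1$ with a regular axis, and $x=-1$ is a regular nondegenerate Killing horizon. The fields on it are:
\be
P(-1,-w)=g(w)M(w)g(w)^T~,\qquad g(w)=\Big(\frac{w+1}{w-1}\Big)^Z~,\qquad Z=\frac{[F_S,F]}{B(F,F_S)}~,
\label{inner}
\ee
and its area, surface gravity and angular velocity satisfy:
\be
A_+A_-=64\pi^2|D|~,\qquad\kappa_-A_-=\kappa_+A_+=4\pi\mu~,\qquad\Omega_--\Omega_+=\frac{\mu J}{D}~.
\label{main}
\ee
If $D=0$, the solution extends to $-1<x\leq1$, but $x=-1$ is not a regular horizon.}

The proof uses the factorization method of Breitenlohner and Maison~\cite{bm}, which was applied to the Schwarzschild interior in~\cite{aniceto}. The difficulty is that $M$ has poles at $y=\pm1$, and these cross the factorization contour inside the hole. We remove them in a way that preserves positivity.

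\paragraph{Factorization.}
Set $x=\cos\tau$, $y=\cos\theta$ and $W=\sin\tau\sin\theta$. For a spectral parameter $\gamma$ define:
\begin{gather}
\alpha=\sin\tfrac\theta2\cos\tfrac\tau2-\gamma\cos\tfrac\theta2\sin\tfrac\tau2~,\qquad
\beta=\cos\tfrac\theta2\cos\tfrac\tau2+\gamma\sin\tfrac\theta2\sin\tfrac\tau2~,\nonumber\\
w=xy+\tfrac12W(\gamma+\gamma^{-1})~,\qquad u=\alpha\sin\tfrac\theta2/\cos\tfrac\tau2~.
\end{gather}
A bar denotes $\gamma\to1/\gamma$. One checks that:
\be
1-w=2\alpha\bar\alpha~,\qquad1+w=2\beta\bar\beta~,\qquad1-u=\beta\cos\tfrac\theta2/\cos\tfrac\tau2~.
\label{ids}
\ee
Thus $w\in[-1,1]$ on the circle $|\gamma|=1$, and $\alpha,\beta$ have no common zero for $|\tau|<\pi$. Now introduce:
\be
R=\hat n(u)(2\alpha\beta)^H~,\qquad\hat n(u)=\exp[u\Gamma+8J(3u^2-2u^3)E]~.
\ee
In terms of the horizon values of $n,\sigma,v$, evaluated at $y=w$:
\begin{gather}
\hat M\equiv R^{-1}M(w)\bar R^{-T}=\Lambda\,e^{\sigma H}v\,\bar\Lambda^T~,\nonumber\\
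\Lambda=(2\alpha\beta)^{-H}\hat n(u)^{-1}n(w)(2\alpha\beta)^H~.
\end{gather}
The matrix $\Lambda$ has no poles near the circle. Near $\alpha=0$, eqs.~\ref{axis1} and~\ref{ids} show that $\hat n(u)$ and $n(w)$ both have the form $\exp(\alpha a+\alpha^2bE)$ with $a,b$ analytic. Such elements form a group, and they stay analytic under conjugation by $\alpha^{-H}$. Near $\beta=0$ the same holds for $n_S^{-1}\hat n(u)$ and $n_S^{-1}n(w)$, with $\beta$ in place of $\alpha$. So $\hat M$ is analytic for $|\tau|<\pi$, all real $\theta$, and $\gamma$ near the circle. On the circle it is Hermitian and positive definite, because there $\bar\Lambda^T=\Lambda^\dagger$.

By the Wiener--Hopf theorem~\cite{gk}, a positive definite analytic matrix function on the circle is uniquely of the form $\Psi Q\Psi^\dagger$. Here $\Psi$ is holomorphic and invertible on $|\gamma|\leq1$, $\Psi(0)=1$, and $Q$ is positive and independent of $\gamma$. In our case $\hat M(\gamma^*)=\hat M(\gamma)^*$, so uniqueness makes $Q$ real and $\Psi^\dagger=\bar\Psi^T$. The factors are analytic in $(\tau,\theta)$ by the implicit function theorem, since the linearized problem is the splitting of a function into positive, zero and negative Fourier modes. We define:
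\be
P=R(0)QR(0)^T~,\qquad\Phi=R\Psi R(0)^{-1}~,\qquad\text{so that}\quad M(w)=\Phi P\bar\Phi^T~.
\label{fact}
\ee
Here $R(0)=\hat n(\frac{1-y}2)(\sin\theta\cos^2\frac\tau2)^H$. Uniqueness and the symmetry $(\tau,\gamma)\to(-\tau,-\gamma)$ show that $Q$ is even in $\tau$. It is therefore analytic in $x$ at $x=1$.

\paragraph{The field equation.}
In the triangle $0<\tau<\theta<\pi-\tau$ the zeros of $\alpha$ and $\beta$ lie outside the unit disc, so $\Phi$ is holomorphic and invertible on it. Let $\partial_\pm$ be the derivatives with respect to $xy\pm W$. The operators:
\be
\mathcal D_\pm=(1\mp\gamma)\partial_\pm\pm\frac{\gamma(1\pm\gamma)}{2W}\partial_\gamma
\ee
annihilate $w$. Applied to eq.~\ref{fact}, they give:
\be
\Phi^{-1}\mathcal D_\pm\Phi+(1\mp\gamma)\cJ_\pm=-P(\mathcal D_\pm\bar\Phi)^T\bar\Phi^{-T}P^{-1}~.
\ee
The left side is holomorphic inside the circle, and the right side is holomorphic and bounded outside. Both therefore equal the value at $\gamma=0$, which is $\cJ_\pm$. Expand $\Phi=1+\gamma Y/W+\cdots$. At first order we find $\partial_\pm Y=\pm W\cJ_\pm$, or equivalently:
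\be
Y_x=-(1-y^2)\cJ_y~,\qquad Y_y=-(1-x^2)\cJ_x~.
\label{Y}
\ee
The integrability condition is eq.~\ref{sigma}.

At $\tau=0$ we have $\Phi=1$, $Y=0$ and $P=M(y)$. An analytic solution of eq.~\ref{sigma} is determined by these data: the coefficient $P_j$ of $(x-1)^j$ first enters the equation as $-2j^2P_jP_0^{-1}$. So $P$ is the given solution near the horizon. By analyticity, eqs.~\ref{sigma} and~\ref{Y} hold for all $-1<x\leq1$ and $|y|<1$. So do the polynomial equations which state that $P$ is an automorphism of $\g$. Since $P$ is positive, it lies in $G/K$.

\paragraph{The axis.}
The map $(\theta,\gamma)\to(-\theta,-\gamma)$ reverses $\alpha$ and fixes $\beta,u,w$. Hence $Q(-\theta)=\Sigma Q(\theta)\Sigma$. At $\theta=0$ and $0<\tau<\pi$:
\be
\hat M=(-\gamma)^{-H}M'(-\gamma)^H~,\qquad M'=(\sin\tau)^{-H}M(x)(\sin\tau)^{-H}~.
\ee
Gaussian elimination gives $M'=\nu M_0\nu^T$, where $\nu-1$ lowers the grade and $M_0$ commutes with $H$. Then $\Psi=(-\gamma)^{-H}\nu(-\gamma)^H$ is a polynomial in $\gamma$, and $Q=M_0$. These two properties of $Q$, inserted in eq.~\ref{fact}, give eq.~\ref{axis2} at the north axis. The south axis follows from $(\theta,\gamma)\to(\pi-\theta,-\gamma)$, which exchanges $\alpha$ and $\beta$. Thus $P$ is axis regular for $-1<x\leq1$.

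The $X$ coordinate of $M_0$ is $(F,M_0^{-1}F)^{1/2}$. Since $\nu$ fixes $F$, this equals $(F,M'^{-1}F)^{1/2}$, and so:
\be
e^{\sigma(x,1)}=\frac{1+x}{4(1-x)}\,\big(F,M(x)^{-1}F\big)^{1/2}~.
\label{onaxis}
\ee
To take $x\to-1$, insert eq.~\ref{axis2} for $M$ at the south pole, with $r^2=1+x$. There $\hat P(0)=(2h_+)^Hv$, and eq.~\ref{D} gives $r^{-H}n_S^{-1}\cdot F=-64Dr^{-2}E+O(r^{-1})$. It follows that:
\be
\lim_{x\to-1}e^{\sigma(x,1)}=\frac{4|D|}{h_+}~.
\label{limit}
\ee
For $D=0$ the function $\sigma$ diverges, and there is no regular horizon at $x=-1$.

\paragraph{Reaching the inner horizon.}
Now let $D\neq0$. By its definition $Z\in H+\g_{-1}+\g_{-2}$, and the same is true of $-n_S^{-1}\cdot Z$. Every element of this set is conjugate to $H$ under $\exp(\g_{-1}+\g_{-2})$. So there are $\nu_N,\nu_S$ in that group with:
\be
Z=\nu_N\cdot H=-n_S\nu_S\cdot H~.
\label{Z}
\ee
In particular $Z$ has integer eigenvalues, and $g(w)$ is a rational automorphism of $\g$. Note that $r^{-H}\nu_{N,S}\,r^H=1+O(r)$ is a polynomial in $r$.

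Put $M_-=gMg^T$. For $r^2=1-w$, eq.~\ref{Z} gives $g\,r^H=n_Sr^HC(r)$, where:
\be
C(r)=(r^{-H}\nu_Sr^H)\,(\nu_S^{-1}n_S^{-1}\nu_N)\,(r^2-2)^H\,(r^{-H}\nu_N^{-1}r^H)~.
\ee
This matrix is analytic, it obeys $C(-r)=\Sigma C(r)\Sigma$, and $C(0)\cdot H=-H$. So $M_-$ has the form of eq.~\ref{axis2} at $w=1$, with $\hat P\to C\hat PC^T$ and $n_N\to n_S$. The same argument at $w=-1$ replaces $n_S$ by $n_N$. Thus $M_-(-y)$ is axis regular, with the original $n_N$ and $n_S$. We can therefore repeat the construction with these data and with $x\to-x$. The result is a matrix $P'$ on $-1\leq x<1$ with $P'(-1,y)=M_-(-y)$.

Consider the triangle $\pi-\tau<\theta<\tau<\pi$. There, after $\gamma\to-\gamma$, the new construction reads $M_-(w)=\Phi'P'\bar\Phi'^T$, with $\Phi'$ holomorphic and invertible on the disc. Eq.~\ref{fact} gives a second factorization of $M_-(w)$, with factors $g\Phi$ and $P$. The only possible singularities of $g\Phi$ on the disc are the zeros of $\alpha$ and $\beta$, because those of $\bar\alpha$ and $\bar\beta$ lie outside and $g=1$ at $\gamma=0$.

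Near $\alpha=0$, the matrix $\Phi$ is $\alpha^H$ times a holomorphic invertible matrix. Also:
\be
g\,\alpha^H=\nu_N(-\beta\bar\beta/\bar\alpha)^H(\alpha^{-H}\nu_N^{-1}\alpha^H)
\ee
is holomorphic and invertible there. Near $\beta=0$ the same holds with $n_S\beta^H$ in place of $\alpha^H$, by the second form of eq.~\ref{Z}. So $g\Phi$ has no singularities, and Liouville's theorem gives $\Phi'=g\Phi$ and $P'=P$ in the triangle. By analyticity $P'=P$ for all $|x|<1$. Hence $P'$ lies in $G/K$, and the axis argument applies to it. Thus $P$ is analytic and axis regular on the closed square, and eq.~\ref{inner} holds.

Finally $g=1+4\gamma Z/W+O(\gamma^2)$, so $Y+4Z$ is the potential $Y'$ associated with $\Phi'$. This vanishes at $\tau=\pi$. Therefore $Y=-4Z$ on $x=-1$.

\paragraph{The spacetime.}
Axis regularity makes the right sides of eqs.~\ref{omega}--\ref{ky} analytic on the closed square. Those of eqs.~\ref{kx}--\ref{ky} vanish on the lines $x=\pm y$ near the event horizon, where $k$ is given. So they vanish along these entire lines, and they are divisible by $x^2-y^2$. Thus $\Omega$ and $k$ extend analytically. The field equations and the condition $k=\sigma$ on the axes persist by analyticity. For $D=0$ the same reasoning applies on $x>-1$.

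Eqs.~\ref{omega} and~\ref{ky} show that $\Omega=\Omega_-$ and $e^k=h_-$ are constant on $x=-1$. Introduce coordinates by:
\be
dt=dt'-\frac{h_-\,dx}{\mu(x^2-1)}~,\qquad d\phi=d\phi'+\Omega_-dt~.
\ee
In these coordinates eqs.~\ref{metric} and~\ref{gauge} are analytic at $x=-1$, and the metric is nondegenerate. This surface is a Killing horizon with $A_-=4\pi h_-$ and $\kappa_-=\mu/h_-$. Since $k=\sigma$ on the axis, eq.~\ref{limit} gives $h_+h_-=4|D|$.

For the angular velocity, use $B(E,\cJ)=\varpi/X^2$. Eqs.~\ref{omega} and~\ref{Y} then give $\Omega=\Omega_+-\mu B(E,Y)$. By eq.~\ref{D}:
\be
\Omega_--\Omega_+=4\mu B(E,Z)=-4\mu\frac{B(H,F_S)}{B(F,F_S)}=\frac{\mu J}{D}~.
\ee
This completes the proof of eq.~\ref{main}.

\paragraph{Which horizon is larger.}
So far the two horizons play symmetric roles. An event horizon is {\it outer}: the area $A(x)=2\pi\int e^kdy$ increases at $x=1$, as it must if there are trapped surfaces just inside~\cite{hca}. Eq.~\ref{kx} gives $A'(1)=\frac12A_+\cI$, where:
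\be
\cI=\frac14\int_{-1}^1q\,dy=\int_{-\infty}^\infty\Big(1-\frac14|P_s|^2\Big)ds~,\qquad y=\tanh s~.
\label{I}
\ee
We now show that {\it any axis regular curve $P(y)$ with $e^\sigma=h$ at both poles satisfies}:
\be
h^2\geq4|D|\,e^{\cI}~.
\label{bound}
\ee

Define $b_N=\frac12\log(F,P^{-1}F)$ and $b_S=\frac12\log(F_S,P^{-1}F_S)$. Each is obtained from $\frac12\log(E,P^{-1}E)=-\log X$ by an isometry of $G/K$. So eq.~\ref{target} gives $|\partial_sb_{N,S}|\leq|P_s|$, and:
\be
\tfrac14|P_s|^2-1\geq|P_s|-2\geq|\partial_sb_{N,S}|-2~.
\ee
By eq.~\ref{axis2}, each $b_{N,S}$ behaves as $\log4h-2|s|+o(1)$ at its own pole. Integrating with $b_N$ over $s>0$ and with $b_S$ over $s<0$, we obtain:
\be
-\cI\geq(b_N+b_S)|_{s=0}-2\log4h~.
\ee
The Schwarz inequality gives $64|D|=|B(P^{-1/2}\cdot F,P^{-1/2}\cdot F_S)|\leq e^{b_N+b_S}$, and eq.~\ref{bound} follows. For an outer horizon $\cI>0$, so $h_+^2>4|D|=h_+h_-$. Thus $A_+>A_-$.

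\section{The Wave Equation}

From now on the horizon is outer and $D\neq0$. A massless scalar probe $\psi(x,y)e^{-i\omega t+im\phi}$ in the metric eq.~\ref{metric} obeys:
\be
\Big[\partial_x(x^2-1)\partial_x+\frac{a_+^2}{2(x-1)}-\frac{a_-^2}{2(x+1)}+\nabla^2_{S^2}+V\Big]\psi=0~,
\qquad a_\pm=\frac{\omega-m\Omega_\pm}{\kappa_\pm}~,
\label{wave}
\ee
where $\nabla^2_{S^2}=\partial_y(1-y^2)\partial_y-m^2/(1-y^2)$ is the Laplacian of the round sphere. The potential is:
\be
V=\frac{e^{2k}(\omega-m\Omega)^2}{\mu^2(x^2-1)}-\frac{a_+^2}{2(x-1)}+\frac{a_-^2}{2(x+1)}+m^2\,\frac{1-e^{2k-2\sigma}}{1-y^2}~.
\ee
The results of the previous section imply that $V$ has no poles at the horizons or on the axes. It is analytic on the closed square and in the exterior neighborhood of the event horizon.

The first three terms in eq.~\ref{wave} are the Laplacian of the $AdS_3$ metric:
\be
ds_3^2=\frac{dx^2}{x^2-1}-2(x-1)dt_+^2+2(x+1)dt_-^2~,
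\ee
acting on modes $e^{-ia_+t_++ia_-t_-}$. This is the Casimir operator of $SL(2,\mathbb R)_L\times SL(2,\mathbb R)_R$. The $AdS_3$ radius is twice that of the sphere, as in~\cite{larsen}.

For $m=0$ we have $V=\omega^2V_0(x,y)$, where $V_0$ is independent of $\omega$ and bounded on compact subsets of this region. Thus {\it axisymmetric probes see ${\rm BTZ}\times S^2$ up to a bounded term of order $\omega^2$, however the black hole is distorted}. The full equation need not be separable. For $m\neq0$ the poles still have the BTZ form, but $V$ need not be small at low frequency.

\section{Counting Black Hole Microstates}

We follow the prescription of~\cite{larsen}. The poles of the wave equation define two inverse temperatures:
\be
\beta_{L,R}=\frac{2\pi}{\kappa_+}\mp\epsilon\,\frac{2\pi}{\kappa_-}=\frac{2\pi}{\mu}(h_+\mp\epsilon h_-)~,\qquad\epsilon={\rm sign}\,D~.
\ee
Both are positive because $h_+>h_-$. They are assigned to two chiral gases with a common central charge $c$ on a circle of length $L$, whose levels are matched to the quantized charges:
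\be
S_{L,R}=\frac{\pi cL}{6\beta_{L,R}}=2\pi\sqrt{N_{L,R}}~,\qquad N_L-N_R=J^2+\Delta~.
\label{rule}
\ee
The inputs are the two residues and the charges; the area is not among them. Using $\epsilon h_+h_-=4D$, eq.~\ref{rule} has the unique positive solution:
\be
cL=\frac{6\pi}{\mu}(h_+^2-h_-^2)~,\qquad S_{L,R}=\frac\pi2(h_+\pm\epsilon h_-)~.
\label{SLR}
\ee
The total entropy is therefore:
\be
S_L+S_R=2\pi\Big(|J^2+\Delta|\,\frac{\kappa_-}{\kappa_+}\Big)^{1/2}=\frac{A_+}{4}~.
\ee
Thus {\it the prescription gives exactly the Bekenstein--Hawking entropy, for every shape of the horizon and every set of charges with $D\neq0$}. Conversely, if $S_{L,R}$ are defined by the two areas, then level matching is a consequence of the field equations. Surrounding matter cannot shift $N_L-N_R$ at fixed $J$ and $\Gamma$.

In~\cite{larsen} the effective $AdS_3$ radius $\lambda$ is related to these parameters by $cL=3\pi\lambda^3/2$. Its general value is now:
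\be
\lambda^3=\frac{A_+^2-A_-^2}{4\pi^2\mu}~.
\ee
The static four-charge solutions have $h_+=4\mu^2\prod_i\cosh\delta_i$ and $h_-=4\mu^2\prod_i\sinh\delta_i$. This gives back the value of $\lambda$ found there.

For $J\neq0$ there is a second description, in which the CFT circle is the azimuthal one~\cite{cms}. Identify $-a_+t_++a_-t_-$ with $-\omega t+m\phi$. A rotation by $2\pi$ at fixed $t$ then shifts $t_-\pm\epsilon t_+$ by amounts of magnitude $4\pi^2T_{L,R}$, where:
\be
T_{L,R}=\frac{\kappa_-\pm\epsilon\kappa_+}{2\pi|\Omega_--\Omega_+|}=\frac{h_+\pm\epsilon h_-}{8\pi|J|}~.
\ee
The second equality uses all of eq.~\ref{main}. Comparing with eq.~\ref{SLR}, we find:
\be
S_{L,R}=\frac{\pi^2}{3}\,c\,T_{L,R}~,\qquad c=12|J|~.
\ee
So the central charge known for isolated black holes~\cite{cms,cc1} is independent of the environment as well as the mass.

The limits of the argument should be stated. It assumes analyticity near the horizon and exact stationarity, and it says nothing about the stability of the inner horizon. When $D=0$, as for Schwarzschild, level matching is empty and eq.~\ref{SLR} holds only as the limit $h_-\to0$. Most importantly, no quantum states have been constructed. In particular, the integer spacing of $N_L$ and $N_R$ separately, proposed in~\cite{larsen}, is not derived here.

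\section{Comparison with Area Inequalities}

Positivity of $N_R$ is the statement $A_+>8\pi|D|^{1/2}$. Bounds of this kind hold without stationarity in Einstein--Maxwell theory~\cite{gjr}, in Einstein--Maxwell--dilaton theory~\cite{yaz}, and in higher dimensional vacuum gravity~\cite{hollands}. These works reduce stability to an estimate for a sigma model functional. Following their strategy, eq.~\ref{bound} gives the bound in all the theories considered here.

Let $\mathcal S$ be a smooth marginally trapped sphere in any solution, with null normals $l\cdot\bar l=-1$. Assume that its metric, its normal connection $\mathcal A$, the scalars and the pullback of $\cF$ are axisymmetric. Assume also that it is stable: the expansion of $l$ does not decrease under some axisymmetric outward variation that is spacelike or past null. Lemma~1 of Jaramillo, Reiris and Dain~\cite{jrd}, together with $G_{ab}l^al^b\geq0$, states that for every axisymmetric function $f$:
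\be
\int_{\mathcal S}\big(|\nabla f|^2+\mathcal Kf^2\big)\geq\int_{\mathcal S}f^2\Big(\frac{\mathcal A(\eta)^2}{X}+G_{ab}l^a\bar l^b\Big)~,
\label{jrd}
\ee
where $\mathcal K$ is the Gauss curvature.

Write the metric on $\mathcal S$ as $h^2dy^2/X+Xd\phi^2$, with $X=e^\sigma(1-y^2)$. Then $A=4\pi h$, $\mathcal K=-X_{yy}/2h^2$, and $e^\sigma=h$ at the poles. Define a curve $P(y)$ by $d\zeta=i_\eta\cF$ and $\varpi_y=-2h\mathcal A(\eta)$. It obeys eq.~\ref{axis1} with bounded $a$ and $b$, which is all that the proof of eq.~\ref{bound} needs. It defines $J$ and $\Gamma$ as before.

The component $G_{ab}l^a\bar l^b$ is half the trace of $R_{ab}$ over $\mathcal S$. In eq.~\ref{einstein} the components of $\cF$ with one normal index drop out of this trace by self-duality, leaving:
\be
h^2G_{ab}l^a\bar l^b=\tfrac14\big(X|v_y|^2+|\zeta_y|_v^2\big)~.
\ee
Choose $f=e^{-\sigma/2}$. After one integration by parts, eq.~\ref{jrd} becomes:
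\be
\int_{-1}^1\Big[\frac1{1-y^2}-\frac{1-y^2}4\frac{X_y^2}{X^2}\Big]dy\geq
\int_{-1}^1\frac{1-y^2}4\Big[\frac{\varpi_y^2}{X^2}+\frac{|\zeta_y|_v^2}{X}+|v_y|^2\Big]dy~.
\ee
By eqs.~\ref{target} and~\ref{I} this says $\cI\geq0$. Eq.~\ref{bound} now gives:
\be
A\geq8\pi\sqrt{|J^2+\Delta|}~.
\label{ineq}
\ee
The bound is sharp, since the extreme black holes of~\cite{cc1} saturate it for both signs of $D$.

For $\Delta=Q_{\rm RN}^4/4$, eqs.~\ref{main} and~\ref{ineq} reduce to the theorems of~\cite{ah} and~\cite{gjr}. There $D$ is a sum of squares, and the inner horizon fails only for a neutral hole without spin. In supergravity $\Delta$ can be negative. The inner horizon then fails on the whole locus $J^2=-\Delta$, whatever surrounds the black hole. In the CFT language this is precisely where the left and right levels are equal.

\end{document}
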